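\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\cM{{\cal M}}
\def\cK{{\cal K}}
\def\cU{{\cal U}}
\def\cY{{\cal Y}}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title{Infinitely many positive bound states for critical Schr\"odinger equations with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} - We study
$$
-\Delta u+V(x)u=u^{\frac{N+2}{N-2}},\qquad u\in H^1(\R^N),\quad N\ge5,
$$
for positive potentials with a positive limit at infinity. There is never a ground state, and there is no positive solution at all if $2V+x\cdot\nabla V\ge0$. We prove that there are infinitely many positive solutions as soon as this function is negative on one sphere or, more generally, as soon as some bounded domain has a concave boundary in the metric $V|dx|^2$. No symmetry, smallness or nondegeneracy is assumed. For radial potentials the condition is also necessary.}

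\section{Introduction}

A standing wave $e^{i\omega t}u(x)$ of the energy-critical Schr\"odinger equation with external potential $W$ leads, for $V=\omega+W$, to the problem
$$
-\Delta u+V(x)u=u^{\frac{N+2}{N-2}},\qquad u>0,\quad u\in H^1(\R^N).\eqno(SE)
$$
If $W$ vanishes at infinity, the frequency $\omega$ is the limit $V_\infty$ of $V$. For $V\ge0$ minimization gives no solution, and compactness is lost through both translations and dilations.

When $V_\infty=0$, Benci and Cerami \cite{BC} found a finite energy solution if $V\ge0$, $V\not\equiv0$, obeys an explicit bound in $L^{N/2}$. The case $V_\infty>0$ is of a different nature, because the Pohozaev identity excludes solutions whenever $2V+x\cdot\nabla V\ge0$. Cerami and Molle \cite{CM} studied it together with the critical Schr\"odinger--Poisson system in $\R^3$, and noted that their result on $(SE)$ holds in every dimension. For $0\le W\in L^{N/2}$, $W\not\equiv0$, they obtain one solution if $V_\infty$ is below an unspecified threshold, and two if moreover $W$ is small. This leaves two questions: for which potentials can $(SE)$ be solved, and how many solutions does it have?

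To our knowledge, answers are available only under symmetry. Chen, Wei and Yan \cite{CWY} proved that, for $N\ge5$ and $V$ radial, an isolated local extremum of $r^2V(r)$ produces infinitely many solutions, with unbounded energy. Dimension four is treated in \cite{VW}, and potentials invariant under the rotations of a plane in \cite{PWY}. Recent results without symmetry concern closed manifolds \cite{ChM}, the Neumann problem \cite{WZ} and subcritical equations \cite{Zh}, where the above obstruction is absent.

We assume
$$
V\in C(\R^N),\qquad V>0,\qquad \lim_{|x|\to\infty}V(x)=V_\infty\in(0,\infty),\eqno(H_V)
$$
and we introduce the following trapping condition:
$$
\left\{\begin{array}{l}
V\in C^1(\R^N),\mbox{ and there is a bounded open set }\Omega\ne\emptyset\mbox{ of class }C^2\\
\mbox{such that }\ \partial_\nu V+2\kappa_lV<0\ \mbox{ on }\partial\Omega,\quad l=1,\dots,N-1.
\end{array}\right.\eqno(H_T)
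$$
Here $\nu$ is the outer normal and the $\kappa_l$ are the principal curvatures, positive for a ball. Thus $\partial\Omega$ is strictly concave for the metric $V|dx|^2$. For a ball centered at the origin, $(H_T)$ says that $2V+x\cdot\nabla V<0$ on its boundary.

Below, $I$ is the energy functional and $m=S^{N/2}/N$, where $S$ is the best Sobolev constant.

\begin{teo}\label{T1}
Let $N\ge5$ and let $(H_V)$, $(H_T)$ hold. Then $(SE)$ has infinitely many solutions. More precisely, there are $0<c<C$ such that, for every large $k=2^j$, there are a solution $u_k$ and an integer $l_k\in[0,k]$ with
\begin{equation}\label{res}
c\,k^{-\frac N{N-4}}\le I(u_k)-l_km\le C\,k^{-\frac N{N-4}}.
\end{equation}
The same is true for every potential that satisfies $(H_V)$ and is sufficiently close to $V$ in $L^\infty(\R^N)$.
\end{teo}

The second theorem concerns small $V_\infty$, as in \cite{CM}. It needs no derivative of $W$ and no bound on its size.

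\begin{teo}\label{T2}
Let $N\ge5$ and let $W\ge0$, $W\not\equiv0$, be continuous, with $|x|^2W(x)\to0$ as $|x|\to\infty$. Then there is $\bar V>0$ such that the conclusions of Theorem \ref{T1} hold for $V=V_\infty+W$ whenever $0<V_\infty<\bar V$.
\end{teo}

\begin{cor}\label{C}
Let $N\ge5$.
\begin{itemize}
\item[a)] Let $V=V_\infty+W$, where $V_\infty>0$ and $0\le W\in C^1(\R^N)$ vanishes at infinity. Set
$$
V_*=\sup_{r>0}\min_{|x|=r}\Big(-W-\frac{x\cdot\nabla W}2\Big),\qquad
V^*=\sup_{\R^N}\Big(-W-\frac{x\cdot\nabla W}2\Big).
$$
Then $(SE)$ has infinitely many solutions if $V_\infty<V_*$, and none if $V_\infty\ge V^*$. For radial $W$ this settles every $V_\infty>0$.
\item[b)] Among the potentials satisfying $(H_V)$, those for which $(SE)$ has infinitely many solutions contain a set that is open and dense in the uniform norm.
\end{itemize}
\end{cor}

The metric $V|dx|^2$ appears for the following reason. Heuristically, the best chain of $k$ bubbles along a closed curve has energy $km$ plus a multiple of $L^{\frac{2(N-2)}{N-4}}k^{-\frac N{N-4}}$, where $L$ is the length of the curve in this metric. The circles of \cite{CWY,PWY} are indeed closed geodesics. Under $(H_T)$, however, the geodesics may be degenerate or self-intersecting, and our proof never selects one.

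We use two known ideas. Solutions are distinguished by their energy modulo $m$, as in \cite{DS,WZ,Zh}. Families of $2^j$ points are linked modulo two with configurations built on binary trees. This device comes from waist inequalities \cite{G,KV}, occurs for hard disks in \cite{A}, and was applied to multi-peak solutions in \cite{WZ,Zh}.

The new difficulty is to keep the minimax from escaping through $\Omega$, as it must do for a constant potential. We show that, if a small fixed share of the potential energy lies in $\Omega$, a Lipschitz motion of the centers lowers the energy by a definite amount (Lemma \ref{Lcon}). A logarithmic dilation controls the scales, towers of bubbles included (Lemma \ref{Ldil}). Trees adapted to the scales give a lower bound of the right order (Lemma \ref{Ltree}). These facts concern an explicit function of the parameters, and a $C^0$ expansion suffices to transfer them to $I$.

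We do not determine the shape of the solutions, nor do we prove that their energies are unbounded. The argument needs $N\ge5$, so it does not cover the three-dimensional system of \cite{CM}.

Section 2 contains the variational setting, Section 3 the estimates, and Section 4 the proofs of the results above.

\section{Variational framework, nonexistence and compactness}

From now on $N\ge5$ and $(H_V)$ holds. We use the following notation.
{\small\begin{itemize}
\item $s=N-2$, $p=2N/s\in(2,4)$, $p'=p/(p-1)$, and $|\cdot|_q$ is the norm of $L^q(\R^N)$.
\item $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, $\|u\|^2=\langle u,u\rangle$, $\|u\|_V^2=\|u\|^2+\int Vu^2$. Orthogonality refers to $\langle\cdot,\cdot\rangle$.
\item $c,C$ are positive constants that do not depend on $k$.
\end{itemize}}
The solutions of $(SE)$ are the nonzero critical points on $H^1(\R^N)$ of
$$
I(u)=\frac12\|u\|_V^2-\frac1p\int u_+^p .
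$$
By \cite{CGS}, the positive solutions of $-\Delta u=u^{p-1}$ in $\R^N$ are the bubbles
$$
\Psi_{\sigma,y}(x)=(Ns)^{s/4}\Big(\frac{\sigma}{\sigma^2+|x-y|^2}\Big)^{s/2}.
$$
They belong to $H^1(\R^N)$, and $\|\Psi_{\sigma,y}\|^2=|\Psi_{\sigma,y}|_p^p=S^{N/2}$. Let $T_{\sigma,y}$ be spanned by $\Psi_{\sigma,y}$ and its derivatives in $\sigma$ and $y$, and let $\pi$ be the orthogonal projection on it. Every $Z\in T_{\sigma,y}$ satisfies $|\Delta Z|\le C\|Z\|\Psi_{\sigma,y}^{p-1}$. By \cite{BE} there is $\theta<1/(p-1)$ such that
\begin{equation}\label{spec}
\int\Psi_{\sigma,y}^{p-2}w^2\le\min\{\|w\|^2,\ \theta\|w\|^2+\|\pi w\|^2\}\qquad\forall w\in{\cal D}^{1,2}(\R^N).
\end{equation}

\begin{prop}\label{Pnon}
If $V\in C^1$ and $2V+x\cdot\nabla V\ge0$, then $(SE)$ has no solution.
\end{prop}

\proof Let $\chi\ge0$ be a cut-off function equal to $1$ near the origin. Multiplying the equation by $\chi(x/R)(x\cdot\nabla u+\frac s2u)$ gives $\int\chi(x/R)(2V+x\cdot\nabla V)u^2\to0$ as $R\to\infty$. This is impossible, because $2V+x\cdot\nabla V>0$ near $0$. \qed

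\begin{prop}\label{PPS}
If $I$ has a Palais--Smale sequence at level $a$, then $a=I(u)+lm$ for a critical point $u$ of $I$ and an integer $l\ge0$.
\end{prop}

\proof The sequence $(u_n)$ is bounded in $H^1$, its negative part tends to $0$, and $a=\frac1N\lim|u_n|_p^p$. We apply the profile decomposition \cite{So,Ge}. Along a subsequence, $|u_n|_p^p\to\sum_j|w^j|_p^p$, where $w^j$ is the weak limit of $(\sigma_n^j)^{s/2}u_n(y_n^j+\sigma_n^j\,\cdot)$ and the sequences of parameters are pairwise asymptotically orthogonal.

If $\sigma_n^j\to\infty$, then $w^j=0$ by the $L^2$ bound. If $\sigma_n^j\to0$, then $w^j$ is zero or a bubble. If $\sigma_n^j\equiv1$ and $|y_n^j|\to\infty$, then $w^j$ solves the equation with the constant potential $V_\infty$, so it vanishes by Proposition \ref{Pnon}. The only other profile is the weak limit $u$ of $u_n$, which is a critical point and satisfies $I(u)=\frac1N|u|_p^p$. \qed

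\section{Basic estimates}

Let $\cM$ be the manifold, of dimension $k(N+2)$, of unordered $k$-tuples
$$
\xi=\{(x_i,\sigma_i,\alpha_i)\}\subset\R^N\times(0,\infty)\times\R
$$
with pairwise distinct $(x_i,\sigma_i)$. Put $\Psi_i=\Psi_{\sigma_i,x_i}$, $T_i=T_{\sigma_i,x_i}$, $\Psi=\sum\Psi_i$, and
$$
x_{ij}=x_i-x_j,\qquad\rho_{ij}^2=\sigma_i^2+\sigma_j^2+|x_{ij}|^2,\qquad
\e_{ij}=\Big(\frac{\sigma_i\sigma_j}{\rho_{ij}^2}\Big)^{s/2}.
$$
We recall from \cite{B} that $\langle\Psi_i,\Psi_j\rangle/\e_{ij}$ is bounded and tends to a constant $2B>0$ as $\e_{ij}\to0$. Moreover
\begin{equation}\label{two}
|\Psi_i\Psi_j|_{p/2}\le C\e_{ij}\log(1/\e_{ij}),\qquad\int\Psi_i\Psi_j\le C\e_{ij}\rho_{ij}^2.
\end{equation}
The first bound is also in \cite{B}. The second follows, for $\sigma_i\le\sigma_j$, from $\Psi_i\le C\sigma_i^{s/2}|x-x_i|^{-s}$ and $2<s<N$.

With $A=\frac12|\Psi_{1,0}|_2^2$, $q=\frac{p-2}2S^{N/2}$ and $b_i=AV(x_i)\sigma_i^2$, define
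$$
P=\sum_ib_i,\qquad G=\sum_{i\ne j}\e_{ij},\qquad E=P-BG-q|\alpha-1|^2,
$$
where $|\alpha-1|^2=\sum(\alpha_i-1)^2$. For a continuous function $0\le\psi\le1$ let $P_\psi=\sum\psi(x_i)b_i$. Finally set
$$
\mu=k^{-\frac{s+2}{s-2}}=k^{-\frac N{N-4}},\qquad
\cM_\Lambda=\{\xi\in\cM:\ P+G+|\alpha-1|^2<\Lambda\mu\}.
$$
The number $\Lambda$ is arbitrary but fixed. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform on $\cM_\Lambda$. Note that $k\mu\to0$ and $(\sum\sigma_i^{s/2})^2\le Ck\mu^{s/2}=o(\mu)$. Treating separately the pairs with $\rho_{ij}$ below and above a small constant, we get
\begin{equation}\label{short}
\sum_{i\ne j}\e_{ij}\,\omega(\rho_{ij})=o(\mu)\quad\mbox{ if }\ 0\le\omega(\rho)\le C(1+\rho^2),\ \ \omega(0^+)=0.
\end{equation}

Let ${\cal N}_\Lambda$ be the set of pairs $(\xi,v)$ with $\xi\in\cM_\Lambda$, $v\in H^1$ orthogonal to every $T_i$, and $\|v\|_V^2<2\mu$. On it we define
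$$
\Phi(\xi,v)=\sum\alpha_i\Psi_i+v,\qquad Q(v)=\|v\|_V^2-(p-1)\int\Psi^{p-2}v^2 .
$$

\begin{prop}\label{Pexp}
For large $k$, on ${\cal N}_\Lambda$ we have $|\Phi(\xi,v)|_2^2\le C\mu$ and
$$
I(\Phi(\xi,v))=km+E(\xi)+\tfrac12Q(v)+o(\mu),\qquad Q(v)\ge c\|v\|_V^2 .
$$
\end{prop}

\proof {\em Step 1: the energy of $\Psi$.} Let $h=\Psi-\max_i\Psi_i$. Since $\Psi h\le\sum_{i\ne j}\Psi_i\Psi_j$, (\ref{two}) gives $|\Psi h|_{p/2}\le C\mu\log k$. Hence
\begin{equation}\label{h}
\int(\Psi h)^{p/2}=o(\mu),\qquad|\Psi^{p-2}h|_{p'}^2=o(\mu).
\end{equation}
For the second relation we use $\Psi^{p-2}h\le(\Psi h)^{(p-1)/2}$ if $p\le3$. If $p>3$, then $N=5$, $\mu=k^{-5}$, and $|\Psi^{p-2}h|_{p'}\le|\Psi|_p^{1/3}|\Psi h|_{p/2}\le Ck^{1/3}\mu\log k$.

Expanding at each point around the largest bubble, and using $h\le\Psi$ and $2<p<4$, we find
\begin{gather}
\Big|\Psi^p-\sum\Psi_i^p-p\sum_{i\ne j}\Psi_i^{p-1}\Psi_j\Big|\le C(\Psi h)^{p/2},\label{pw1}\\
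0\le\Psi^r-\sum\Psi_i^r\le r\Psi^{r-1}h\ \ (r\ge1),\qquad
\sum\Psi_i^{p-1}\Big(1-\frac{\Psi_i}\Psi\Big)\le2\Psi^{p-2}h.\label{pw2}
\end{gather}
By (\ref{two}) and (\ref{short}), $\sum_{i\ne j}\int\Psi_i\Psi_j=o(\mu)$. As $V$ is uniformly continuous, it follows that $\frac12\int V\Psi^2=P+o(\mu)$. Since $\int\Psi_i^{p-1}\Psi_j=\langle\Psi_i,\Psi_j\rangle$, (\ref{h}) and (\ref{pw1}) yield
$$
I(\Psi)=km+P-BG+o(\mu).
$$

{\em Step 2: the quadratic form.} For $w\in H^1$ put $\phi=w/\Psi$ and $w_i=\Psi_i\phi$. Integration by parts gives
$$
\|w\|^2=\int\Psi^2|\nabla\phi|^2+\int\Psi(-\Delta\Psi)\phi^2
\ge\sum_i\int\big(\Psi_i^2|\nabla\phi|^2+\Psi_i^p\phi^2\big)=\sum_i\|w_i\|^2 .
$$
By (\ref{pw2}), the function $\Psi^{p-2}-\Psi^{-2}\sum\Psi_i^p$ lies between $0$ and $p\Psi^{p-3}h$. Also $(\Psi^{p-3}h)^{N/2}\le(\Psi h)^{p/2}$. So this function is $o(1)$ in $L^{N/2}$, and
$$
\int\Psi^{p-2}w^2=\sum_i\int\Psi_i^{p-2}w_i^2+o(1)\|w\|^2 .
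$$
By (\ref{spec}) this is at most $2\|w\|^2$. Let now $w=v$, and let $\pi_i$ be the projection on $T_i$. By (\ref{pw2}) and (\ref{h}),
$$
\sum_i\|\pi_iv_i\|=\sum_i\|\pi_i(v-v_i)\|\le C\int\Psi^{p-2}h\,|v|=o(1)\|v\|.
$$
Thus (\ref{spec}) gives $\int\Psi^{p-2}v^2\le(\theta+o(1))\|v\|^2$, whence $Q(v)\ge c\|v\|_V^2$.

{\em Step 3: the expansion.} Let $g=\sum(\alpha_i-1)\Psi_i$ and $w=g+v$. Then
$$
\|g\|^2=S^{N/2}|\alpha-1|^2+o(\mu),\qquad|g|_2\le C\mu,\qquad\|w\|_V^2\le C\mu.
$$
For each $\eta>0$ the remainder in the second order Taylor formula for $I(\Psi+w)$ is at most $\eta\int\Psi^{p-2}w^2+C_\eta|w|_p^p$. Therefore
$$
I(\Psi+w)=I(\Psi)+\int V\Psi w-\int Fw+\tfrac12Q(w)+o(\mu),\qquad F=\Psi^{p-1}-\sum\Psi_i^{p-1}.
$$
By (\ref{h}) and (\ref{pw2}), $\int F|w|=o(\mu)$. Let $O_R=\bigcup B_{R\sigma_i}(x_i)$. Then
$$
\int_{\R^N\setminus O_R}\Psi^2\le(CR^{4-N}+o(1))\mu,\qquad
\int_{O_R}w^2\le|O_R|^{2/N}|w|_p^2\le CR^2\mu^2 .
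$$
Since $R$ is arbitrary, $\int V\Psi w=o(\mu)$. Finally, $|\Psi^{p-2}g+\Delta g|\le|\alpha-1|F$ and $\langle g,v\rangle=0$, so $Q(w)=-(p-2)\|g\|^2+Q(v)+o(\mu)$. \qed

\begin{lemma}\label{Lchart}
For large $k$, $\Phi$ is a homeomorphism of ${\cal N}_\Lambda$ onto an open subset of $H^1$. If $\cK'\subset\cM_\Lambda$ is closed in $\cM$, then $\Phi(\{\xi\in\cK',\ \|v\|_V^2\le\mu\})$ is closed in $H^1$.
\end{lemma}

\proof We regard $(x_i,\sigma_i)$ as a point of the hyperbolic half-space. Then $\e_{ij}=(2\cosh d_{ij})^{-s/2}$, where $d_{ij}$ is the hyperbolic distance.

Suppose $\Phi(\xi,v)=\Phi(\xi',v')$ and fix $i$. Then $\sum_j\alpha_j'\langle\Psi_j',\Psi_i\rangle=S^{N/2}+o(1)$. Let $j_0$ be the index of a point of $\xi'$ nearest to $(x_i,\sigma_i)$. By the triangle inequality, $\langle\Psi'_j,\Psi_i\rangle\le C(\e'_{jj_0})^{1/2}$ for $j\ne j_0$. These terms add up to at most $C\sqrt{k\mu}=o(1)$, so $\|\Psi'_{j_0}-\Psi_i\|=o(1)$. Distinct indices $i$ give distinct indices $j_0$, and we relabel so that $j_0=i$.

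Let $t_i=o(1)$ be the distance between the $i$-th points of $\xi$ and $\xi'$, plus $|\alpha_i-\alpha_i'|$. Then $|\alpha_i'\Psi_i'-\alpha_i\Psi_i|\le Ct_i\Psi_i$ pointwise. There is $Z_i\in T_i$, with $ct_i\le\|Z_i\|\le Ct_i$, whose distances from $\alpha_i'\Psi_i'-\alpha_i\Psi_i$ and from $T_i'$ are at most $Ct_i^2$. We take the scalar product of $\sum(\alpha_i'\Psi_i'-\alpha_i\Psi_i)=v-v'$ with $\sum Z_j$ and obtain
$$
c\sum t_i^2\le C\sum t_i^3+C\sum_{i\ne j}t_it_j\e_{ij}+C\|v'\|\sum t_i^2=o(1)\sum t_i^2 .
$$
Hence $\xi=\xi'$ and $v=v'$.

Next consider the conditions $u-\sum\alpha_i\Psi_i\perp T_j$ as equations for $\xi$. In normalized bases their Jacobian is block diagonal, with uniformly invertible blocks, up to an error of norm $O(G+\|v\|)$. By the implicit function theorem the image of $\Phi$ is open and $\Phi^{-1}$ is continuous.

Finally, let $u_n=\Phi(\xi_n,v_n)$ converge in $H^1$. Since $\langle u_n,\Psi_i^n\rangle\ge S^{N/2}/2$, no subsequence of $\Psi_i^n$ tends weakly to $0$. So the points $(x_i^n,\sigma_i^n)$ stay in a compact set, and they stay apart because $G$ is small. This proves the last assertion. \qed

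The next two lemmas provide vector fields on $\cM$ along which $E$ decreases.

\begin{lemma}\label{Ldil}
There is $\eta_0\in(0,1)$, depending only on $N$, with the following property. Given $\Lambda$, $\psi$ and $\delta\in(0,1]$, for large $k$ there is a smooth vector field $X_1$ on $\cM_\Lambda$ that fixes the centers, satisfies $0\le X_1\log\sigma_i\le C(1+|\log\sigma_i|)$, and is such that
\begin{gather*}
X_1E\le E-\eta_0P,\qquad X_1P\le P\qquad\mbox{where }P\ge\mu,\\
X_1P_\psi\le P_\psi\qquad\mbox{where }P_\psi\ge\delta\mu .
\end{gather*}
\end{lemma}

\proof Let $\bar\sigma=C\sqrt\mu$ be an upper bound for the scales on $\cM_\Lambda$, and let $\eta\in(0,1/6)$. Define
$$
X_1\alpha_i=\frac{\alpha_i-1}2,\qquad
X_1\log\sigma_i=w_i:=\frac{1+3\eta}s+\beta\log\frac{\bar\sigma}{\sigma_i},\qquad
\beta=\frac{1+\eta}{\log(1/\mu)}.
$$
Let $\sigma_i\le\sigma_j$, and put $a_i=\sigma_i^2/\rho_{ij}^2$, $a_j=\sigma_j^2/\rho_{ij}^2$. Then $a_i\le\e_{ij}^{2/s}=o(1)$, and
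$$
X_1\log\e_{ij}=\tfrac s2(w_i-w_j)(1-2a_i)+s\,w_j(1-a_i-a_j).
$$
Both terms are nonnegative. If $a_j\le\eta$, the second one is at least $(1+3\eta)(1-2\eta)\ge1$. If $a_j>\eta$, then $\sigma_i/\sigma_j\le\e_{ij}^{2/s}/\eta$. In this case the first term is at least $(1-o(1))\beta(\log(1/\mu)-C)\ge1$ for large $k$. Hence $X_1G\ge G$.

By Jensen's inequality, $\sum\psi(x_i)b_i\log(\bar\sigma^2/\sigma_i^2)\le P_\psi\log(Ck\mu/P_\psi)$. So, where $P_\psi\ge\delta\mu$,
$$
X_1P_\psi\le\Big((1+3\eta)\frac2s+(1+\eta)\frac{s-2}{s+2}+o(1)\Big)P_\psi .
$$
Now $\frac2s+\frac{s-2}{s+2}=1-\frac{2(s-2)}{s(s+2)}<1$. For suitable $\eta$ and $\eta_0$ we therefore have $X_1P_\psi\le(1-\eta_0)P_\psi$. The same bound holds with $\psi\equiv1$. Together with $X_1G\ge G$ and $X_1|\alpha-1|^2=|\alpha-1|^2$, it gives $X_1E\le E-\eta_0P$. \qed

\begin{lemma}\label{Lcon}
Assume $(H_T)$. There are numbers $\lambda,\delta_0\in(0,1)$ and a function $\psi\in C_c^1(\Omega)$, with $0\le\psi\le1$ and $\psi=1$ on some ball, with the following property. Given $\Lambda$ and $\delta\in(0,\delta_0]$, for large $k$ there is a smooth vector field $X_2$ on $\{\xi\in\cM_\Lambda:\ \delta\mu/2<P_\psi<2\delta\mu\}$ that fixes the $\alpha_i$ and satisfies
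\begin{gather*}
X_2E<-\tfrac\lambda2P_\psi,\qquad X_2P_\psi<-\lambda P_\psi,\qquad X_2P<0,\\
|X_2P|+|X_2P_\psi|<C\mu,\qquad|X_2x_i|+|X_2\log\sigma_i|<C .
\end{gather*}
\end{lemma}

\proof The conditions are open and convex. By a partition of unity, it is enough to find one suitable tangent vector at each $\xi$.

{\em Step 1: a field near $\partial\Omega$.} Let $d(x)={\rm dist}(x,\R^N\setminus\Omega)$, and put $\nu=-\nabla d$ in $\Omega$ near $\partial\Omega$. For small $t>0$ take a $C^1$ vector field $Y^0$ on $\R^N$ that vanishes outside $\Omega$ and equals $d^2\nu$ where $0<d\le5t$. In that region, for every unit vector $n$,
$$
{\cal S}(x,n):=n\cdot DY^0n+\frac{Y^0\cdot\nabla V}{2V}
=d^2\Big(n\cdot D\nu\,n+\frac{\partial_\nu V}{2V}-\frac2d(n\cdot\nu)^2\Big).
$$
By $(H_T)$, the bracket is at most $-c$ if $t$ is small. We fix such a $t$, so small that $\{d>5t\}\ne\emptyset$. Then there are $\lambda\in(0,1)$ and $C_0>0$ such that
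\begin{equation}\label{strain}
{\cal S}\le0\ \mbox{ if }d<t,\qquad{\cal S}\le-2\lambda\ \mbox{ if }t\le d\le5t,\qquad{\cal S}\le C_0\ \mbox{ everywhere}.
\end{equation}
For $l=1,2,3$ let $\psi_l$ be a smooth nondecreasing function of $d$, equal to $0$ for $d\le lt$ and to $1$ for $d\ge(l+1)t$. We take $\psi=\psi_2$.

{\em Step 2: a field adapted to $\xi$.} Let $J=\{i:\ d(x_i)\ge3t\}$, so that $\sum_J\sigma_i^2\le CP_\psi$. For a constant $M$ to be chosen, put $\ell_i=M\sigma_i^{1-2/s}$. By H\"older's inequality and the definition of $\mu$,
\begin{equation}\label{len}
\sum_{i\in J}\ell_i\le CMk\Big(\frac{\delta\mu}k\Big)^{\frac{s-2}{2s}}=CM\delta^{\frac{s-2}{2s}} .
\end{equation}
For $i\in J$ let $\ell(i,r)$ be the sum of the $\ell_j$ with $j\in J$ and $|x_{ij}|\le r$. Consider pairs $i,j\in J$ with $r=|x_{ij}|>0$. We call such a pair {\em sparse} if $\ell(i,r)\le r$ and $\ell(j,r)\le r$, and {\em dense} otherwise.

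Fix $i$. The $\ell_j$ of its sparse partners within distance $r$ add up to at most $r$, and there is no such partner if $r<\ell_i$. Hence $\sum_j\ell_j|x_{ij}|^{-s}\le2\ell_i^{1-s}$, the sum being over the sparse partners. Since
$$
\e_{ij}\le M^{-s}\frac{\sigma_i\sigma_j(\ell_i\ell_j)^{s/2}}{|x_{ij}|^s}
\le M^{-s}\frac{\sigma_i^2\ell_i^{s-1}\ell_j+\sigma_j^2\ell_j^{s-1}\ell_i}{2|x_{ij}|^s},
$$
we obtain
\begin{equation}\label{sparse}
\sum_{\rm sparse}\e_{ij}\le CM^{-s}P_\psi .
\end{equation}

For $a=1,\dots,N$ let $\Sigma_a\subset\R$ be the union of the intervals $[x_i^a-r,x_i^a+r]$, taken over the $i,j\in J$ for which $r=|x_{ij}|$ satisfies $\ell(i,r)>r$. Passing to a subcover of multiplicity at most two, we see that $|\Sigma_a|\le4\sum_J\ell_i$. Define $Y^1:\R^N\to\R^N$ by
$$
(Y^1)^a(x)=-\big|\Sigma_a\cap(-\infty,x^a]\big| .
$$
This map is $1$-Lipschitz. By (\ref{len}), once $M$ is fixed, $|Y^1|_\infty$ is as small as we wish if $\delta_0$ is small. Moreover
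\begin{equation}\label{mono}
x_{ij}\cdot\big(Y^1(x_i)-Y^1(x_j)\big)\ \left\{\begin{array}{ll}\le0&\mbox{for all pairs},\\=-|x_{ij}|^2&\mbox{for dense pairs}.\end{array}\right.
\end{equation}

{\em Step 3: the tangent vector.} Set
$$
Y=Y^0+(C_0+2)\psi_3Y^1,\qquad\phi=-\lambda\psi_1-\frac{Y\cdot\nabla V}{2V},
$$
and let $\dot x_i=Y(x_i)$, $\dot\sigma_i=\phi(x_i)\sigma_i$, $\dot\alpha_i=0$. The functions $Y$ and $\phi$ are bounded and have moduli of continuity independent of $\xi$ and $k$.

We have $\dot b_i=-2\lambda\psi_1(x_i)b_i$. On the support of $\nabla\psi$ we have $Y=-d^2\nabla d$, so $Y\cdot\nabla\psi\le0$. Therefore $\dot P$ and $\dot P_\psi$ are both at most $-2\lambda P_\psi$, and both are $O(\mu)$. It remains to estimate $\dot E$. We compute
\begin{align*}
\frac{\dot\e_{ij}}{s\,\e_{ij}}&=\frac{\phi(x_i)+\phi(x_j)}2-
\frac{\phi(x_i)\sigma_i^2+\phi(x_j)\sigma_j^2+x_{ij}\cdot(Y(x_i)-Y(x_j))}{\rho_{ij}^2}\\
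&=-\frac{|x_{ij}|^2}{\rho_{ij}^2}\,\Theta_{ij}+O(|\phi(x_i)-\phi(x_j)|),
\end{align*}
where the first term is absent if $x_i=x_j$, and otherwise
$$
\Theta_{ij}=\lambda\psi_1(x_i)+\frac{Y\cdot\nabla V}{2V}(x_i)+\frac{x_{ij}\cdot(Y(x_i)-Y(x_j))}{|x_{ij}|^2}.
$$
By (\ref{short}), at the cost of an error $o(\mu)$ in $\dot G$, we may drop the $O(\cdot)$ term, discard the pairs with $|x_{ij}|\ge t$, and replace the contribution of $Y^0$ to $\Theta_{ij}$ by ${\cal S}(x_i,x_{ij}/|x_{ij}|)$. The contribution of $Y^1$ vanishes if $d(x_i)<t$, and is always at most
$$
(C_0+2)\,\psi_3(x_i)\frac{x_{ij}\cdot(Y^1(x_i)-Y^1(x_j))}{|x_{ij}|^2}+C|Y^1|_\infty .
$$
Suppose that the last term is at most $\lambda$. Then (\ref{strain}) and (\ref{mono}) give $\Theta_{ij}\le0$ whenever $d(x_i)\le5t$. If $d(x_i)>5t$, both indices belong to $J$. In this case $\Theta_{ij}\le0$ for dense pairs and $\Theta_{ij}\le C_0+2$ for sparse pairs. By (\ref{sparse}),
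$$
\dot E=\dot P-B\dot G\le-2\lambda P_\psi+CM^{-s}P_\psi+o(\mu),
$$
where $C$ does not depend on $M$, $\delta$ or $\Lambda$. We first choose $M$ so that $CM^{-s}\le\lambda$, and then $\delta_0$ so that $|Y^1|_\infty$ is as small as required. Since $P_\psi>\delta\mu/2$, the proof is complete. \qed

We now describe configurations in which the interaction is weak. Let $k=2^j$, and consider the complete binary tree with $k$ leaves. A node $T$ is identified with the set of its leaves. Assign a radius $r_i>0$ to each leaf and a unit vector $n_T\in\R^N$ to each of the $k-1$ internal nodes, and put $R_T=\sum_{i\in T}r_i$. Starting from a given center for the root, assign to the children $T',T''$ of $T$ the centers
$$
c_{T'}=c_T-R_{T''}n_T,\qquad c_{T''}=c_T+R_{T'}n_T .
$$
The open balls $B_{R_{T'}}(c_{T'})$ and $B_{R_{T''}}(c_{T''})$ are disjoint and contained in $B_{R_T}(c_T)$. If $x_i$ denotes the center of the leaf $i$, then
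\begin{equation}\label{bary}
c_T=\frac1{R_T}\sum_{i\in T}r_ix_i,\qquad c_{T''}-c_{T'}=R_Tn_T .
\end{equation}

\begin{lemma}\label{Ltree}
For all radii and directions, $\sum_{i\ne j}(r_ir_j)^{s/2}|x_{ij}|^{-s}\le k$.
\end{lemma}

\proof We first show that, for every node $T$ and every $x\in\R^N$,
\begin{equation}\label{ext}
\sum_{j\in T}e^{-|x-x_j|}\sinh r_j\le e^{-|x-c_T|}\sinh R_T .
\end{equation}
This is an equality for a leaf. For an internal node let $n$ be a unit vector with $n\cdot(x-c_T)=|x-c_T|$, and put $a=n\cdot n_T$. By induction the left side is at most
$$
e^{-|x-c_T|}\big(e^{-aR_{T''}}\sinh R_{T'}+e^{aR_{T'}}\sinh R_{T''}\big).
$$
The bracket is convex in $a$ and equals $\sinh R_T$ for $a=\pm1$. This proves (\ref{ext}).

Next, if $x\in B_{R_{T'}}(c_{T'})$, then
\begin{equation}\label{int}
e^{-|x-c_{T''}|}\sinh R_{T''}+e^{-R_T}\cosh|x-c_T|\le e^{-R_{T'}}\cosh|x-c_{T'}| .
\end{equation}
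Indeed, fix $|x-c_{T'}|$. Then $|x-c_{T''}|^2$ and $|x-c_T|^2$ are affine in $(x-c_{T'})\cdot n_T$, and the functions $e^{-\sqrt a}$ and $\cosh\sqrt a$ are convex. So it suffices to consider $x=c_{T'}+an_T$ with $|a|<R_{T'}$, and there both sides equal $e^{-R_{T'}}\cosh a$. The same holds with $T'$ and $T''$ exchanged.

By (\ref{ext}) and (\ref{int}), the quantity
$$
\sum_{j\in T,\ j\ne i}e^{-|x_{ij}|}\sinh r_j+e^{-R_T}\cosh|x_i-c_T|
$$
does not increase as $T$ goes from the leaf $i$ to the root. Its initial value is $e^{-r_i}$. Applying this to the configuration dilated by $a>0$, we get
$$
\sum_{j\ne i}r_je^{-a|x_{ij}|}\le a^{-1}e^{-ar_i}.
$$
Integration against $a^{s-1}da$ gives $\sum_{j\ne i}r_j|x_{ij}|^{-s}\le r_i^{1-s}/(s-1)$. The lemma follows, because $2(r_ir_j)^{s/2}\le r_i^{s-1}r_j+r_j^{s-1}r_i$. \qed

\section{Proof of the theorems}

We treat the two theorems together. For Theorem \ref{T1}, $\psi$ is the function of Lemma \ref{Lcon}. For Theorem \ref{T2}, $\psi\equiv0$ and the field $X_2$ is not used.

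Throughout, $k=2^j$ is large, and chains are singular chains with coefficients in $\Z_2$. Suppose that a manifold $D$, of dimension $\dim\cM-n$, is mapped properly into $\cM$, and that the image of $\partial D$ misses an open set $\cK$. We denote the image by $D$ as well. Then the intersection number modulo two, $z\cdot D$, is a homomorphism on $H_n(\cK,\cK\setminus D;\Z_2)$.

\begin{lemma}\label{Llink}
Assume the hypotheses of Theorem \ref{T1}, or those of Theorem \ref{T2} with $\bar V$ small enough. There are $c_0>0$ and $C_1>2$ such that, for all large $k=2^j$, there are a manifold $D$, properly mapped into $\cM$, and a chain $z_0$ of complementary dimension, with the following properties:
\begin{itemize}
\item[a)] $E\ge4c_0\mu$ on $D$, and $P_\psi\ge4c_0\mu$ on $\partial D$;
\item[b)] $P_\psi=0$, $P\le(C_1-2)\mu$ and $E>-\mu$ on $z_0$, while $E<c_0\mu$ on $\partial z_0$;
\item[c)] $z_0\cdot D=1$.
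\end{itemize}
\end{lemma}

\proof {\em The manifold $D$.} We translate the coordinates and choose $R_0>0$, $v_0>0$ and a set $\Gamma_0$ as follows.
\begin{itemize}
\item For Theorem \ref{T1}: $\psi=1$ on $B_{R_0}(0)$, $v_0=\inf V$, and $\Gamma_0$ is the ray $\{a{\bf e}_1:\ a\ge0\}$.
\item For Theorem \ref{T2}: $W\ge v_0$ on $B_{R_0}(2R_0{\bf e}_1)$, and $\Gamma_0=\{2R_0{\bf e}_1\}$.
\end{itemize}
Consider all trees with root center in $\Gamma_0$ and $\sum r_i=R_0$. The automorphism group of the tree has order $2^{k-1}$ and acts on these data; exchanging the children of $T$ also reverses $n_T$. The action is free, because a nontrivial automorphism reverses $n_T$ at a topmost node where it makes an exchange. The quotient $D$ is a manifold of dimension $(k-1)N+\dim\Gamma_0$. We map it into $\cM$ by taking the centers $x_i$ of the leaves and
$$
\sigma_i=\tau_0\,k^{-\frac2{s-2}}\,r_i/R_0,\qquad\alpha_i=1 .
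$$
The map is proper. By the Cauchy--Schwarz inequality and Lemma \ref{Ltree},
$$
P\ge Av_0\tau_0^2\,\mu,\qquad G\le(\tau_0/R_0)^s\mu\qquad\mbox{ on }D.
$$
Since $s>2$, we can fix $\tau_0$ so that $4c_0:=Av_0\tau_0^2-B(\tau_0/R_0)^s>0$. For Theorem \ref{T1} we have $P_\psi=P$ on $\partial D$. For Theorem \ref{T2}, $\partial D=\emptyset$ and $c_0$ does not depend on $V_\infty$. This proves a).

{\em The chain $z_0$.} For $a>0$ and $y\in\R^{N-2}$ consider the closed curve
$$
\gamma_{a,y}=\partial\big([-a,a]^2\big)\times\{y\}.
$$
Let $R>3R_0$. For Theorem \ref{T1} we require $\Omega\subset B_R(0)$ and use the curves with $\max(a,|y|)=R$. For Theorem \ref{T2} we use the curves with $\max(a,|y|)\le R$. The curves with $\max(a,|y|)=R$ lie outside $B_R(0)$.

Let $\cY\subset\cM$ consist of the configurations whose centers all lie on one of these curves, whose scales have a common value
$$
\sigma_i=\tau k^{-\frac s{s-2}},\qquad\tau\in[\tau_-,\tau_+],
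$$
and whose $\alpha_i$ are arbitrary. This is a topological manifold with boundary, and $\dim\cY+\dim D=k(N+2)$.

Each curve has length at most $8R$. Hence at least $k/2$ pairs of consecutive centers are at distance at most $16R/k$. Since $k\sigma_i\to0$, it follows that
\begin{equation}\label{up}
E\le\big(A\bar v\tau^2-c_N\tau^sR^{-s}\big)\mu\le C_N(\bar vR^2)^{\frac s{s-2}}\mu\qquad\mbox{ on }\cY,
\end{equation}
where $\bar v$ is the maximum of $V$ on the curve and $c_N,C_N$ depend only on $N$.

For Theorem \ref{T2} we choose first $R$ large and then $\bar V$ small, so that the last member of (\ref{up}) is less than $c_0\mu$ when $\max(a,|y|)=R$. In both cases we then choose $\tau_-<\tau_0<\tau_+$ so that the middle member is less than $c_0\mu$ for $\tau=\tau_\pm$, on every curve. Thus $E<c_0\mu$ on $\partial\cY$. Put $C_1=2+A|V|_\infty\tau_+^2$.

The set $\cY\cap\{E\ge0\}$ is compact. Indeed, on it $G+|\alpha-1|^2\le C\mu$, and this keeps the centers apart and $a$ away from $0$. The fundamental class of $\cY$ along this compact set is represented by a chain $z_0$ in $\cY\cap\{E>-\mu\}$, with boundary in $\partial\cY\cup\{E<0\}$. This proves b).

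{\em The intersection.} Suppose that a point of $D$ is mapped into $\cY$. By (\ref{bary}) its curve has $y=0$, and the root ball can meet this curve only along the side $x^1=a$. Let $\Pi$ be the orthogonal projection with kernel $\R{\bf e}_2$. Near such a configuration, $\cY$ is defined by the conditions that $\sigma_i$ and $\Pi x_i$ do not depend on $i$, together with $x_i^1=R$ in the case of Theorem \ref{T1}. By (\ref{bary}), an invertible linear change with smooth coefficients turns these equations on $D$ into
$$
r_i=R_0/k\ \mbox{ for all }i,\qquad\Pi n_T=0\ \mbox{ for all }T,
$$
together with the condition that the root center be $R{\bf e}_1$ in the case of Theorem \ref{T1}. The solutions are given by $n_T=\pm{\bf e}_2$. They are nondegenerate, and the $2^{k-1}$ choices of signs form a single orbit. So $D$ meets $\cY$ exactly once, transversally, at a point where $E\ge4c_0\mu$. This proves c). \qed

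Fix $\delta\in(0,1)$ with $\delta\le c_0$, and also $\delta\le\delta_0$ in the case of Theorem \ref{T1}. Put $K=2/\eta_0$ and
\begin{align*}
\cK&=\{-\mu<E<C_1\mu,\quad P_\psi<2\delta\mu,\quad P+KE<5KC_1\mu\},\\
\cK'&=\{0\le E\le(C_1-1)\mu,\quad P_\psi\le\tfrac32\delta\mu,\quad P\le3KC_1\mu\}.
\end{align*}
The set $\cK$ is open, $\cK'$ is closed, and $\cK'\subset\cK\subset\cM_\Lambda$ for some $\Lambda$ independent of $k$. Moreover $\cK$ contains $z_0$ and misses $\partial D$.

\begin{lemma}\label{Lflow}
There is $c_1>0$ such that, for large $k$, there is a homotopy $f_t:\cK\to\cK$, $0\le t\le1$, with $f_0={\rm id}$, along which $E$ does not increase, and such that
$$
E(f_1(\xi))\le\max\{c_0\mu,\ E(\xi)-c_1\mu\}\quad\mbox{ if }\ P_\psi(\xi)>\tfrac32\delta\mu\ \mbox{ or }\ P(\xi)>3KC_1\mu .
$$
\end{lemma}

\proof Let $\chi_0,\chi_1,\chi_2$ be smooth nondecreasing functions that pass from $0$ to $1$ on the intervals $[0,c_0]$, $[KC_1,2KC_1]$ and $[\frac23\delta,\delta]$, respectively. On $\cK$ define
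$$
X=\chi_0(E/\mu)\,\big(\chi_1(P/\mu)X_1+\lambda^{-1}\chi_2(P_\psi/\mu)X_2\big).
$$
For Theorem \ref{T2} the last term is omitted. The centers are then mere parameters, and no derivative of $V$ is needed.

Where $P\ge KC_1\mu$, Lemma \ref{Ldil} gives $X_1E\le-P/K\le-C_1\mu$ and $X_1(P+KE)\le0$. Together with Lemma \ref{Lcon}, this yields
$$
XE\le0,\qquad X(P+KE)\le0,\qquad XP_\psi\le0\ \mbox{ where }P_\psi\ge\delta\mu .
$$
Also, $X=0$ where $E\le0$. In view of the bounds on $Xx_i$ and $X\log\sigma_i$, the flow of $X$ exists for all positive times and stays in $\cK$.

We have $|XP|+|XP_\psi|\le C\mu$. So there is a time $t_0>0$, independent of $k$, during which an orbit starting as in the statement stays in $\{P_\psi\ge\delta\mu\}\cup\{P\ge2KC_1\mu\}$. On this set $XE\le-\delta\mu/2$ as long as $E\ge c_0\mu$. We let $f_t$ be the flow at time $t\,t_0$, and $c_1=\delta t_0/2$. \qed

\noindent\underline{\sf Proof of Theorems \ref{T1} and \ref{T2}}\hspace{2mm}
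Call a chain $z$ in $\cK$ {\em admissible} if $E<c_0\mu$ on $\partial z$ and $z\cdot D=1$. Let
$$
b=\inf\{\max\nolimits_zE:\ z\mbox{ admissible}\}.
$$
Every admissible chain meets $D$, and $z_0$ is admissible. Hence
\begin{equation}\label{b}
4c_0\mu\le b\le(C_1-2)\mu .
\end{equation}
Let $c_2>0$ be such that $\frac12Q(v)\ge c_2\|v\|_V^2$ in Proposition \ref{Pexp}, and put
$$
\eta=\tfrac14\min\{c_0,c_1,c_2,1\}.
$$
Let $\tilde V$ satisfy $(H_V)$, and let $\tilde I$ be its functional. By Proposition \ref{Pexp}, if $|\tilde V-V|_\infty$ is below a positive number independent of $k$, then for all large $k$
\begin{equation}\label{cmp}
\big|\tilde I(\Phi(\xi,v))-km-E(\xi)-\tfrac12Q(v)\big|\le\eta\mu\qquad\mbox{ on }{\cal N}_\Lambda .
\end{equation}
We claim that $\tilde I$ has a Palais--Smale sequence at some level in the interval
\begin{equation}\label{win}
[km+2c_0\mu,\ km+C_1\mu].
\end{equation}

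Suppose that it does not. By the deformation lemma, $\{\tilde I\le km+C_1\mu\}$ can then be deformed into
$$
L=\{\tilde I\le km+2c_0\mu\}
$$
without increasing $\tilde I$. Take an admissible chain $z$ with $\max_zE\le b+\eta\mu$, and let $\hat z$ be its image under $\xi\mapsto\Phi(\xi,0)$. By (\ref{cmp}), $\tilde I\le km+b+2\eta\mu$ on $\hat z$, and $\partial\hat z$ lies in $L$. The deformation of $\hat z$ gives a chain $\Gamma$ in $\{\tilde I\le km+b+2\eta\mu\}$ with
$$
\partial\Gamma=\hat z+z_L,\qquad z_L\mbox{ a chain in }L .
$$

The chain $\Gamma$ may leave the region where (\ref{cmp}) is available, so we cut it. By Lemma \ref{Lchart}, the set $\cU=\Phi(\{\xi\in\cK,\ \|v\|_V^2<2\mu\})$ is open in $H^1$, and its subset $\cU'=\Phi(\{\xi\in\cK',\ \|v\|_V^2\le\mu\})$ is closed in $H^1$. After subdividing all chains we can write $\Gamma=\Gamma_1+\Gamma_2$, with $\Gamma_1$ in $\cU$ and $\Gamma_2$ in $H^1\setminus\cU'$. Consider
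$$
\hat z_1=\hat z+\partial\Gamma_1=z_L+\partial\Gamma_2 .
$$
The first expression shows that $\hat z_1$ lies in $\cU$, and the second that it lies in $L\cup(H^1\setminus\cU')$. Let $z_1$ be its image under the continuous map $\Phi(\xi,v)\mapsto\xi$. Then $z_1$ differs from $z$ by a boundary in $\cK$, so it is admissible. By Lemma \ref{Lflow}, $f_1(z_1)$ is admissible too.

Let $u=\Phi(\xi,v)$ be a point of $\hat z_1$. By (\ref{cmp}) and (\ref{b}),
$$
E(\xi)\le b+3\eta\mu-c_2\|v\|_V^2<(C_1-1)\mu .
$$
Since $u\in L$ or $u\notin\cU'$, one of the following cases occurs.
\begin{itemize}
\item $u\in L$ or $E(\xi)<0$. Then $E(\xi)\le(2c_0+\eta)\mu\le b-\eta\mu$.
\item $\|v\|_V^2>\mu$. Then $E(\xi)\le b+(3\eta-c_2)\mu\le b-\eta\mu$.
\item $P_\psi(\xi)>\frac32\delta\mu$ or $P(\xi)>3KC_1\mu$. Then $E(f_1(\xi))\le b-\eta\mu$ by Lemma \ref{Lflow}.
\end{itemize}
Hence $E\le b-\eta\mu$ on the admissible chain $f_1(z_1)$. This contradicts the definition of $b$, and the claim is proved.

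By Proposition \ref{PPS}, $\tilde I$ has a critical point $u_k$ such that $\tilde I(u_k)+lm$ belongs to the interval (\ref{win}) for some integer $l\ge0$. For large $k$ we have $C_1\mu<m$. So $\tilde I(u_k)$ is not a multiple of $m$, and $u_k\ne0$. Thus $u_k$ is a positive solution, and it satisfies (\ref{res}) with $l_k=k-l$. The residues of these energies modulo $m$ are positive and tend to $0$. Therefore infinitely many of the $u_k$ are distinct. \qed

\noindent\underline{\sf Proof of Corollary \ref{C}}\hspace{2mm}
a) If $V_\infty<V_*$, then $2V+x\cdot\nabla V<0$ on a sphere centered at the origin, and Theorem \ref{T1} applies. If $V_\infty\ge V^*$, Proposition \ref{Pnon} applies. For radial $W$ we have $V_*=V^*$.

b) Potentials of class $C^1$ are dense. Let $V$ be one of them, and take $\chi\in C_c^1(\R)$ with $\chi'(0)=1$. For small $\epsilon>0$ the potential $V(x)-\epsilon\,\chi\big((|x|-1)/\epsilon^2\big)$ satisfies $(H_V)$, and it satisfies $(H_T)$ with $\Omega=B_1(0)$. By Theorem \ref{T1}, $(SE)$ has infinitely many solutions for every potential in a uniform neighborhood of it. \qed

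\end{document}
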